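# Cartan's theorem without completion: étale homotopy groups of algebraic groups and homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demarche and Szamuely proved that the second étale homotopy group of a connected algebraic group vanishes after the homotopy type is completed away from the characteristic. We remove the completion. In characteristic $p>0$ we show that all higher étale homotopy groups of a connected algebraic group vanish, and we determine exactly which homogeneous spaces share this property. The proofs rest on two general results in characteristic $p$. The Künneth formula for the full étale fundamental group holds for a normal variety if and only if the variety has no nonconstant regular function. A smooth quasi-affine variety is a $K(\pi,1)$ if and only if it is affine.

## 1. Introduction

We write $\pi_i(X)$ for the Artin–Mazur étale homotopy groups of $X$, **without any completion**. A normal variety is *aspherical*, or a $K(\pi,1)$, if $\pi_i(X)=0$ for all $i\ge 2$.

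### Previously known results

Demarche and Szamuely [DS, Theorem 1.1] proved an analogue of a theorem of É. Cartan. If $G$ is a smooth connected algebraic group over a separably closed field of characteristic $p\geq 0$, then
$$\pi_2(G^{\wedge(p')})=0,$$
where $G^{\wedge(p')}$ is the prime-to-$p$ completion of the étale homotopy type. For $p=0$ this says that $\pi_2(G)=0$. For $p>0$ the completion discards both $p$-torsion coefficients and wildly ramified covers.

Achinger [Ac] proved that every connected affine scheme of characteristic $p$ is a $K(\pi,1)$. Abelian varieties are also known to be aspherical. With the Künneth formula for a proper factor, this settles the groups isogenous to the product of an affine group and an abelian variety. Over $\overline{\mathbf F}_p$ every smooth connected group is of this kind, but this fails over every larger algebraically closed field.

The available tools do not reach the remaining groups.

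* For non-proper fibres in characteristic $p$, the fibration sequences of Friedlander [Fr], Demarche–Szamuely [DS, Theorem 1.2] and Holzschuh–Schmidt–Stix [HSS] involve completion.
* The Künneth formula for $\pi_1$ is known when one factor is proper [SGA1, X.1.7], for prime-to-$p$ quotients [Or], and for tame quotients (de Jong and Cheng, see [Ch]). The first two cases are extended to homotopy types in [HHW].

### New results

From now on $k$ is algebraically closed of characteristic $p>0$. For a smooth connected algebraic group $G$, let $G_{\rm aff}$ be its largest smooth connected affine subgroup. Let $G_{\rm ant}$ be its largest *anti-affine* subgroup, that is, its largest subgroup $S$ with $\mathcal O(S)=k$.

**Theorem A.** *Let $G$ be a smooth connected algebraic group over $k$.*

1. *We have $\pi_i(G)=0$ for all $i\ge2$.*
2. *There is a central extension*
$$0\to \varprojlim_n G_{\rm ant}[n](k)\to \pi_1(G)\to\pi_1(G/G_{\rm ant})\to1 .$$
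3. *The pro-$p$ completion of the homotopy type also satisfies $\pi_i(G^{\wedge p})=0$ for all $i\geq2$.*

Universal homeomorphisms do not change the étale site. So (1) holds for every connected group scheme of finite type over a separably closed field of characteristic $p$. Adding the characteristic zero case of [DS] gives Cartan's theorem with no completion.

**Corollary.** *Every connected algebraic group over a separably closed field satisfies $\pi_2(G)=0$.*

Part (1) of Theorem A is the case $H=1$ of the following classification.

**Theorem B.** *Let $G$ be a smooth connected algebraic group over $k$, and let $H\subset G$ be any closed subgroup scheme. The following are equivalent:*

* (a) *$\pi_i(G/H)=0$ for all $i\ge2$;*
* (b) *the orbit $G_{\rm aff}/(G_{\rm aff}\cap H)$ is affine;*
* (c) *$G/G_{\rm ant}H$ is affine.*

For example, by the affineness criterion of [Ri], a homogeneous space $G/H$ of a reductive group is aspherical if and only if $H^0_{\rm red}$ is reductive.

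The two main ingredients concern general varieties.

**Theorem C.** *For a normal variety $S$ over $k$, the following are equivalent:*

* (i) *$\mathcal O(S)=k$;*
* (ii) *$\pi_1(S\times Y)\to\pi_1(S)\times\pi_1(Y)$ is an isomorphism for every normal variety $Y$;*
* (iii) *this map is an isomorphism for $Y=\mathbf A^1$.*

**Theorem D.** *Let $X$ be a smooth quasi-affine variety over $k$, with universal cover $\widetilde X$. If $H^i(\widetilde X,\mathbf F_p)=0$ for all $i\geq 2$, then $X$ is affine. In particular, $X$ is aspherical if and only if it is affine.*

Theorem D is a converse to Achinger's theorem, which we use as an input.

Two examples show how the uncompleted problem differs from the completed one.

* For $X=\mathrm{SL}_2/\mathbf G_a=\mathbf A^2\smallsetminus\{0\}$, the results of [DS] give $\pi_2(X^{\wedge(p')})=0$. But $X$ is a union of two affine opens, so $H^i(\widetilde X,\mathbf F_p)=0$ for $i\ge3$. Theorem D then forces $H^2(\widetilde X,\mathbf F_p)\neq0$, so $\pi_2(X)\ne0$.
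* Let $S$ be the extension of an elliptic curve $E$ by $\mathbf G_m$ defined by a non-torsion line bundle of degree $0$. Then $S$ is anti-affine, and $\pi_1(S)$ is abelian by Theorem A. Since $\pi_1(\mathbf G_m)$ is nonabelian and $\pi_2(E)=0$, the fibration $S\to E$ has no long exact homotopy sequence.

## 2. Conventions and standard facts

A *variety* is an integral separated $k$-scheme of finite type. A *cover* is a finite étale cover, and a *pro-cover* is a cofiltered limit of covers. Base points are $k$-points and are usually suppressed. The universal pro-cover of a normal variety $X$ is denoted $\widetilde X$.

The letter $\ell$ denotes any prime, possibly $p$. A scheme is *$\ell$-acyclic* if its étale cohomology $H^i(-,\mathbf F_\ell)$ vanishes for $i>0$. The cohomology of a pro-cover of a variety is the colimit of the cohomology of its finite levels, so it vanishes in large degrees. We always have $H^1(\widetilde X,\mathbf F_\ell)=0$. We write $\sigma$ for the Frobenius $a\mapsto a^p$.

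**(F1)** A normal variety $X$ is aspherical if and only if $\widetilde X$ is $\ell$-acyclic for every prime $\ell$. See [AM, Theorems 4.3 and 11.1] and [Ac, §4].

**(F2)** Normal affine varieties over $k$ are aspherical [Ac].

**(F3)** Let $G$ be a smooth connected group. Then $G_{\rm ant}$ is smooth, connected and central, $G/G_{\rm ant}$ is affine, and $G=G_{\rm aff}G_{\rm ant}$ (Rosenlicht; see [Br2]). In characteristic $p$, every anti-affine group is a semi-abelian variety [Br1, Proposition 2.2].

**(F4)** Consider a first-quadrant spectral sequence with $E_2^{ij}=U^i\otimes V^j$, where $U^*$ and $V^*$ are nonzero bounded graded vector spaces. If the abutment vanishes in positive degrees, then $U^*$ and $V^*$ are concentrated in degree $0$. Indeed, if $i_0$ and $j_0$ are their top degrees, no nonzero differential enters or leaves position $(i_0,j_0)$.

## 3. The Künneth formula

The key case is that of a family of covers of a curve. We show that its degenerations are detected by regular functions on the base.

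**Proposition 3.1.** *Let $S$ be a normal variety with $\mathcal O(S)=k$, let $C$ be a smooth connected curve, and let $W\to S\times C$ be a Galois cover with group $\Gamma$. If the geometric generic fibre of $W\to S$ is connected, then $W_s$ is connected for every $s\in S(k)$.*

Step 2 below is the standard argument for the effectivity of Shokurov's different; compare [Ko, Chapter 4].

*Proof.* We may assume $\dim S>0$. Put $K=k(S)$. Let $\overline C$ and $Z$ be the smooth compactifications of $C$ and $W_{\overline K}$.

**Step 1: an invariant of each boundary point.** For $a\in\overline C\smallsetminus C$, choose a uniformizer $t\in k(C)$ at $a$. Let $z\in Z$ lie over $a$. Since $Z\to\overline C_{\overline K}$ is separable, $dt$ is a nonzero rational differential on $Z$. Put
$$e=\operatorname{ord}_z(t),\qquad m=1+\operatorname{ord}_z(dt/t),\qquad \theta_a=t^{-m}(dt/t)^{\otimes e}.$$
The group $\Gamma$ is transitive on the points over $a$, so these data do not depend on $z$. We have $\operatorname{ord}_z\theta_a=-me+e(m-1)=-e$. For a uniformizer $u$ at $z$ we may therefore define
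$$c_a=\left(\frac{(du/u)^{\otimes e}}{\theta_a}\right)(z)\in\overline K^{\times}.$$

This value does not depend on $u$, because $du/u$ always has a simple pole with residue $1$. It does not depend on $z$, because $\theta_a$ is $\Gamma$-invariant. The group $\operatorname{Aut}(\overline K/K)$ acts semilinearly on $Z$, fixes $t$, and permutes the points over $a$. Hence it fixes $c_a$. So there is a power $q$ of $p$ with $c_a^q\in K^\times$ for all $a$.

(For the cover $w^p-w=f/t$, with $f\in K^\times$, one finds $c_a=-f^{p-1}$.)

**Step 2: a valuative statement.** *Let $v$ be a divisorial valuation of $K/k$ centred at a point $s\in S$, not necessarily closed. Then $v(c_a^q)\ge0$ for all $a$. If equality holds for all $a$, then $W_s$ is geometrically connected.*

Choose a finite extension $L/K$ over which $Z$ descends to a smooth projective curve $Z_L\supset W_L$ whose boundary points are all $L$-rational. Let $V\subset L$ be a valuation ring above $v$. It is a discrete valuation ring essentially of finite type over $k$, and it comes with a map $\operatorname{Spec}V\to S$.

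Let $\mathcal Z$ be the normalization of $\overline C_V$ in the function field of $Z_L$. It is finite over $\overline C_V$ and has generic fibre $Z_L$. The preimage of $C_V$ in $\mathcal Z$ is $W_V$, which is smooth over $V$. The complement $\mathcal Z\smallsetminus W_V$ is the support of an effective Cartier divisor and is finite over $V$. Hence it is the union of the closures of the boundary points of $Z_L$.

Let $\mu:\mathcal Y\to\mathcal Z$ be the minimal desingularization, and put $\omega=\omega_{\mathcal Y/V}$. We use three standard facts [Liu, §§8.3, 9.1, 9.3].

* The intersection matrix of the $\mu$-exceptional curves $E_j$ is negative definite.
* By minimality, $\omega\cdot E_j\ge0$ for all $j$.
* Every section of $\mathcal Y\to\operatorname{Spec}V$ lies in the smooth locus.

For a boundary point $z$, let $D_z\subset\mathcal Y$ be its closure, which is a section. Fix $a$, and put $D=\sum_{z\mapsto a}D_z$. Choose a neighbourhood $U\subset C\cup\{a\}$ of $a$ on which $t$ is regular, $t$ vanishes only at $a$, and $dt$ does not vanish. Over $U\smallsetminus\{a\}$ the map $\mathcal Y\to\overline C_V$ is étale, so $\theta_a$ generates $\omega^{\otimes e}$ there. On the preimage of $U$ we therefore have
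$$\operatorname{div}(\theta_a)=-eD-E,$$
where $E$ is an integral combination of the exceptional curves over $a$. For each such curve,
$$E\cdot E_j=-e\,(\omega\cdot E_j+D\cdot E_j)\le0. \tag{1}$$
Write $E=E^+-E^-$, with $E^\pm$ effective and without common components. Then $0\ge E\cdot E^-\ge-(E^-)^2$. Negative definiteness gives $E^-=0$, so $E$ is effective.

Let $z$ lie over $a$, let $y$ be the closed point of $D_z$, and let $u$ be a local equation of $D_z$ at $y$. Since $\mathcal Y/V$ is smooth at $y$, the form $du$ generates $\omega$ there. Near $y$, the function $h=(du/u)^{\otimes e}/\theta_a$ thus has divisor
$$E+e(D-D_z)\ge0 .$$
So $h$ is regular at $y$, and $c_a=h|_{D_z}$ lies in $V$. This proves the inequality.

Suppose that $c_a\in V^\times$. Then $h$ is a unit at $y$, so $y\notin\operatorname{Supp}E$. If an exceptional curve $E_j$ passed through $y$, we would have $D\cdot E_j>0$, and so $E\cdot E_j<0$ by (1). As $E$ is effective, this would force $E_j\subset\operatorname{Supp}E$, a contradiction. By Zariski's main theorem, $\mu$ is therefore an isomorphism over a neighbourhood of $\mu(y)$. In particular $\mathcal Z/V$ is smooth at $\mu(y)$.

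If $c_a\in V^\times$ for all $a$, it follows that $\mathcal Z$ is smooth and proper over $V$. Its geometric generic fibre is connected. Hence its geometric special fibre is smooth and connected, and so irreducible. That fibre contains a base change of $W_s$ as an open subscheme. Thus $W_s$ is geometrically connected.

**Step 3: conclusion.** Apply Step 2 to the prime divisors of $S$. Since $S$ is normal, we get $c_a^q\in\mathcal O(S)=k$. As $c_a\neq0$, we have $v(c_a^q)=0$ for *every* valuation $v$ of $K/k$. Each $s\in S(k)$ is the centre of a divisorial valuation, as one sees from the normalized blow-up of $s$. Step 2 now shows that $W_s$ is connected. ∎

### Proof of Theorem C

The map in (ii) is always surjective, because of the inclusions of $S\times\{y_0\}$ and $\{s_0\}\times Y$.

**(i) implies (ii).** First note that every connected cover $S'\to S$ again satisfies (i). Indeed, a regular function on $S'$ is annihilated by its characteristic polynomial over $S$, whose coefficients lie in $k$.

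Suppose first that $Y=C$ is a smooth curve. Let $N$ be the kernel of $\pi_1(S\times C)\to\pi_1(S)$. Let $N_0\subset N$ be the image of $\pi_1(\{s_0\}\times C)$. Since $N_0$ projects isomorphically onto $\pi_1(C)$, it suffices to show that $N_0=N$.

Let $\rho$ be a continuous homomorphism from $\pi_1(S\times C)$ to a finite group. Choose a pointed connected cover $S'\to S$ such that $\rho$ is trivial on $\pi_1(S'\times\{y_0\})$. The subgroup $\pi_1(S'\times C)$ contains $N$. Put $\Gamma=\rho(\pi_1(S'\times C))$, and let $W\to S'\times C$ be the corresponding connected $\Gamma$-cover.

By the choice of $S'$, the map $W\to S'$ has a section. Its generic fibre is therefore connected with a rational point, and so is geometrically connected. Proposition 3.1 gives $\rho(N_0)=\Gamma\supset\rho(N)$. Since $\rho$ was arbitrary, $N_0=N$.

Now let $Y$ be any normal variety, and let $W\to S\times Y$ be a cover of degree $d$. For injectivity it suffices to trivialize $W$ by passing to connected covers of $S$ and of $Y$.

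After replacing $S$ by a connected cover, $W$ is trivial over $S\times\{y_0\}$. Any $y\in Y(k)$ lies, together with $y_0$, in the image of a smooth connected curve [Mu, §6]. By the curve case, $W$ is trivial over $S\times\{y\}$ for every $y\in Y(k)$. After replacing $Y$ by a connected cover, $W$ is also trivial over $\{s_0\}\times Y$.

Every closed fibre of $W\to Y$ now has $d$ connected components. By [EGA IV, 9.7.8], so does the geometric generic fibre. On the other hand, each connected component of $W$ is integral and has a section over $\{s_0\}\times Y$. So its generic fibre over $Y$ is geometrically connected. Hence $W$ has $d$ components, which means that it is trivial.

**(ii) implies (iii)** trivially.

**(iii) implies (i).** Suppose that $f\in\mathcal O(S)$ is nonconstant. After subtracting a constant, there are points $s_0,s_1$ with $f(s_0)=0\ne f(s_1)$. The cover $w^p-w=fx$ of $S\times\mathbf A^1$ is trivial over $\{s_0\}\times\mathbf A^1$ and connected over $\{s_1\}\times\mathbf A^1$. Under (iii), these two restrictions would be isomorphic. ∎

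We use the theorem in the following form.

**Corollary 3.2.** *Let $S$ and $Y$ be normal varieties with $\mathcal O(S)=k$, and let $W\to S\times Y$ be a cover. There are a connected cover $Y'\to Y$ and a possibly disconnected cover $S'\to S$ such that $W\times_YY'\cong S'\times Y'$ over $S\times Y'$. In particular, the covers $W|_{S\times\{y\}}$, for $y\in Y(k)$, are all isomorphic.*

*Proof.* The cover $W$ corresponds to a finite set with an action of $\pi_1(S)\times\pi_1(Y)$. Take for $Y'$ the cover defined by the kernel of the action of $\pi_1(Y)$. ∎

## 4. Fibrations whose fibre has only constant functions

**Proposition 4.1.** *Let $f:X\to B$ be a morphism of smooth varieties. Assume that, étale locally on $B$, it is a product with a smooth variety $F$ satisfying $\mathcal O(F)=k$. Let $\widehat F$ be the fibre of the induced map $\widetilde f:\widetilde X\to\widetilde B$ over the base point. Then $\widehat F$ is a connected pro-cover of $F$. There is a spectral sequence*
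$$E_2^{ij}=H^i(\widetilde B,\mathbf F_\ell)\otimes H^j(\widehat F,\mathbf F_\ell)\ \Longrightarrow\ H^{i+j}(\widetilde X,\mathbf F_\ell) \tag{2}$$
*for every $\ell\ne p$. It also exists for $\ell=p$ if $H^*(F',\mathcal O)$ is finite-dimensional for every cover $F'\to F$.*

*Proof.* Let $F'\to F$ be a cover, $U$ a smooth variety, and $\mathrm{pr}:F'\times U\to U$ the projection. We claim that $R^j\mathrm{pr}_*\mathbf F_\ell$ is the constant sheaf with finite value $H^j(F',\mathbf F_\ell)$.

For $\ell\neq p$ this follows from smooth base change and finiteness of cohomology.

For $\ell=p$, put $V=H^j(F',\mathcal O)$. Then $R^j\mathrm{pr}_*\mathcal O=V\otimes_k\mathcal O_U$ is the étale sheaf of maps to the vector group $V$. The operator $\sigma-1$ is induced by an endomorphism of this vector group with differential $-1$, which is therefore an étale isogeny. So $\sigma-1$ is surjective on this sheaf, and its kernel is the finite constant sheaf $V^{\sigma=1}$. The Artin–Schreier sequence now gives
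$$R^j\mathrm{pr}_*\mathbf F_p=V^{\sigma=1}=H^j(F',\mathbf F_p).\tag{3}$$
This proves the claim.

Write $\widetilde f$ as the limit of the pointed lifts $f':X'\to B'$ of $f$ to connected pointed covers of $X$ and $B$. Each $X'$ is a cover of $X\times_BB'$. By Corollary 3.2, $f'$ is étale locally on $B'$ a projection $F'\times U\to U$ as above. Hence $R^jf'_*\mathbf F_\ell$ is locally constant constructible, and its stalk at the base point is the cohomology of the fibre. Its pullback to $\widetilde B$ is constant.

The sheaf $R^j\widetilde f_*\mathbf F_\ell$ is the colimit of these pullbacks [SGA4, VII, §5]. It is therefore constant with value $H^j(\widehat F,\mathbf F_\ell)$, and (2) is the Leray spectral sequence of $\widetilde f$. In degree $0$, for any $\ell\neq p$, it shows that $\widehat F$ is connected. ∎

## 5. Algebraic groups

**Lemma 5.1.** *Let $S$ be an anti-affine group over $k$.*

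1. *We have $\pi_1(S)=\varprojlim_n S[n](k)$, and every connected cover of $S$ is again an anti-affine group.*
2. *$H^*(S',\mathcal O)$ is finite-dimensional for every cover $S'\to S$.*
3. *$S$ is aspherical.*

*Proof.* By (F3), $S$ is an extension of an abelian variety $A$ by a torus $T$.

(1) We follow the argument of Lang and Serre for abelian varieties. By Theorem C, the group law induces a homomorphism $\pi_1(S)\times\pi_1(S)\to\pi_1(S)$ which is the identity on each factor. Thus $\pi_1(S)$ is abelian, and $[n]:S\to S$ induces multiplication by $n$ on it.

The isogeny $[n]$ factors as
$$S\longrightarrow S_n:=S/S[n]^0\longrightarrow S.$$
The first map is a universal homeomorphism, and the second is a Galois cover with group $S[n](k)$. This cover corresponds to the subgroup $n\pi_1(S)$, which lies in every open subgroup of index $n$. So the $S_n$ are cofinal, and every connected cover is the quotient of some $S_n$ by a finite subgroup. This proves (1).

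(2) By (1), it suffices to treat $S$ itself. The morphism $S\to A$ is affine, and the direct image of $\mathcal O_S$ is $\bigoplus_\chi\mathcal L_\chi$. Here $\chi$ runs over the characters of $T$, and $\mathcal L_\chi\in\operatorname{Pic}^0(A)$ [Se1, Chapter VII]. Since $\mathcal O(S)=k$, the bundle $\mathcal L_\chi$ is nontrivial for $\chi\ne0$. A nontrivial element of $\operatorname{Pic}^0(A)$ has no cohomology in any degree [Mu, §8]. Hence
$$H^*(S,\mathcal O)=H^*(A,\mathcal O)=\textstyle\bigwedge^*H^1(A,\mathcal O),\tag{4}$$
where the last equality is in [Se1, Chapter VII].

(3) By the proof of (1), $H^i(\widetilde S,\mathbf F_\ell)$ is the colimit of $H^i(S,\mathbf F_\ell)$ under the maps $[n]^*$. By (F1), it suffices to show that $[\ell]^*$ is nilpotent on $H^i(S,\mathbf F_\ell)$ for $i>0$.

Let $\ell\neq p$. The Leray spectral sequence of the $T$-torsor $S\to A$ has terms $H^i(A,\mathbf F_\ell)\otimes H^j(T,\mathbf F_\ell)$. The map $[\ell]^*$ acts on this term by $\ell^{i+j}$, which is zero for $i+j>0$.

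Let $\ell=p$. By (3) and (4), $H^i(S,\mathbf F_p)$ embeds in $\bigwedge^iH^1(A,\mathcal O)$. There $[p]^*$ acts by $p^i=0$. ∎

**Proposition 5.2.** *Let $B$ be a smooth variety, and let $X\to B$ be a torsor under an anti-affine group $S$. Then $X$ is aspherical if and only if $B$ is. In that case there is a central extension*
$$0\to\pi_1(S)\to\pi_1(X)\to\pi_1(B)\to1.$$

*Proof.* The torsor is étale locally trivial because $S$ is smooth. By Lemma 5.1(2), the spectral sequence (2) exists for every prime $\ell$, with fibre a connected pro-cover $\widehat S$ of $S$. If $X$ is aspherical, then so is $B$, by (F1) and (F4).

Suppose that $B$ is aspherical. Then (2) gives
$$H^j(\widetilde X,\mathbf F_\ell)\cong H^j(\widehat S,\mathbf F_\ell)$$
for all $j$ and $\ell$. In particular $H^1(\widehat S,\mathbf F_\ell)=0$ for all $\ell$. The group $\pi_1(\widehat S)$ is a closed subgroup of the abelian profinite group $\pi_1(S)$, so it must be trivial. Thus $\widehat S=\widetilde S$, and $X$ is aspherical by Lemma 5.1(3) and (F1).

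The map $\pi_1(X)\to\pi_1(B)$ is surjective, because $X\to B$ is smooth with geometrically connected fibres. Let $N$ be its kernel. The pro-cover $\widetilde X\to X\times_B\widetilde B$ is Galois with group $N$, and its restriction to the fibre $S$ is the universal cover of $S$. So $\pi_1(S)\to N$ is an isomorphism.

Finally, by Theorem C the action of $S$ induces a homomorphism $\pi_1(S)\times\pi_1(X)\to\pi_1(X)$. It is the inclusion of $N$ on the first factor and the identity on the second. Hence $N$ is central. ∎

### Proof of Theorem A

Put $S=G_{\rm ant}$ and $B=G/S$. By (F3) and (F2), $B$ is aspherical. Parts (1) and (2) follow from Proposition 5.2 and Lemma 5.1(1).

For (3) we use standard facts on cohomological dimension [Se2, I, §§3–4]. Every connected cover $B'$ of $B$ is affine. So (F2) and the Artin–Schreier sequence give $H^2(\pi_1(B'),\mathbf F_p)=H^2(B',\mathbf F_p)=0$. Hence $\operatorname{cd}_p\pi_1(B)\le1$.

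Put $\pi=\pi_1(G)$. Let $\Lambda$ be the pro-$p$ part of $\pi_1(S)$, and put $\Delta=\pi/\Lambda$. By (2), $\Delta$ is an extension of $\pi_1(B)$ by a group of order prime to $p$. So $\operatorname{cd}_p\Delta\le1$. The central extension $\pi\to\Delta$ therefore splits, and $\pi\cong\Lambda\times\Delta$.

Let $\Delta^{(p)}$ be the maximal pro-$p$ quotient of $\Delta$. Inflation $H^i(\Delta^{(p)},\mathbf F_p)\to H^i(\Delta,\mathbf F_p)$ is bijective for $i\le1$ and injective for $i=2$. Hence $\Delta^{(p)}$ is a free pro-$p$ group, and inflation is bijective in all degrees. The Künneth formula for profinite groups and part (1) now give
$$H^*(\pi^{(p)},\mathbf F_p)\cong H^*(\pi,\mathbf F_p)\cong H^*(G,\mathbf F_p).$$
The same holds for every finite $p$-primary $\pi^{(p)}$-module, since such a module is an iterated extension of trivial modules $\mathbf F_p$.

Thus the map from the homotopy type of $G$ to $K(\pi^{(p)},1)$ is an isomorphism on pro-$p$ fundamental groups and on cohomology with all such coefficients. By [AM, Theorem 4.3], it induces isomorphisms on the homotopy groups of the pro-$p$ completions. This proves (3). ∎

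## 6. Quasi-affine varieties: proof of Theorem D

Assume that $H^i(\widetilde X,\mathbf F_p)=0$ for $i\geq2$. We may assume $\dim X>0$. Put
$$A=\mathcal O(X),\qquad \widetilde A=\mathcal O(\widetilde X),\qquad M=\bigoplus_{i\ge1}H^i(\widetilde X,\mathcal O).$$
The ring $\widetilde A$ is a domain, and it is integral over $A$. By the hypothesis and the Artin–Schreier sequence,
$$1-\sigma:M\to M\quad\text{is surjective.}\tag{5}$$

**Step 1: operators on $M$.** Fix a closed point $x_0\in X$. Since $X$ is quasi-affine, there are $x,g\in A$ such that $X_g$ is an affine neighbourhood of $x_0$ on which $dx$ does not vanish. As $X_g$ is smooth and affine, it carries

* a derivation $\partial_0$ with $\partial_0(x)=1$, and
* an $\mathcal O$-linear map $\psi_0:\sigma_*\mathcal O\to\mathcal O$ with $\psi_0(1)=1$.

Both are sections over $X_g$ of coherent sheaves on $X$. Let $f=g^{c}$, where $c$ is a sufficiently large multiple of $p$. Then $\partial=f\partial_0$ and $\psi=f\psi_0$ extend to $X$.

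Derivations lift uniquely along étale maps, and the formation of $\sigma_*\mathcal O$ commutes with étale base change. So $\partial$ and $\psi$ extend to additive endomorphisms of $\mathcal O_{\widetilde X}$. Writing functions as multiplication operators, we have
$$\partial\circ\sigma=0,\qquad \partial\circ f=f\circ\partial,\qquad \partial\circ x-x\circ\partial=f,\qquad \psi\circ f^{pn}\circ\sigma=f^{n+1}. \tag{6}$$
The second identity holds because $f$ is a $p$-th power. These are identities of sheaf endomorphisms, so they also hold on $M$.

**Step 2: $f^5M=0$.** Since $\widetilde X_f$ is affine, $M[1/f]=0$. For $m\in M$, let $|m|$ be the least $n\ge0$ with $f^nm=0$. Neither $\partial$ nor multiplication by $x$ increases $|\cdot|$. The last identity in (6) gives
$$|y|\le\lceil|\sigma y|/p\rceil+1\qquad\text{for all }y\in M.\tag{7}$$

Let $N\ge6$ and $|m|\le N$. We claim that $|\partial m|\le N-2$.

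By (5), write $m=y-\sigma y$, and put $n=\max(N,|y|)$. Then $|\sigma y|\le n$. Since $n\geq6$, inequality (7) gives
$$|y|\le\lceil n/2\rceil+1\le n-2 .$$
Hence $n=N$ and $|y|\le N-2$. By (6) we have $\partial m=\partial y$, which proves the claim.

Apply the claim to both $m$ and $xm$. It shows that
$$fm=\partial(xm)-x\,\partial m$$
is killed by $f^{N-2}$. So $|m|\le N-1$. By descending induction, $|m|\le5$ for all $m\in M$.

**Step 3: affineness.** Letting $x_0$ vary, we find nonzero $f_1,\dots,f_r\in A$ such that the opens $X_{f_j}$ are affine and cover $X$, and $f_j^5M=0$ for all $j$. Put $I=(f_1,\dots,f_r)\widetilde A$. Then $I^{5r}M=0$.

For $n\geq1$, consider the Koszul complex of $\mathcal O_{\widetilde X}$ on $f_1^n,\dots,f_r^n$, placed in degrees $-r,\dots,0$. It is exact, because these functions have no common zero. So its hypercohomology spectral sequence
$$E_1^{-a,j}=H^j(\widetilde X,\mathcal O)^{\binom ra}$$
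converges to zero. We have $E_2^{0,0}=\widetilde A/(f_1^n,\dots,f_r^n)$. The only later differentials that involve this position are
$$d_s:E_s^{-s,s-1}\to E_s^{0,0},\qquad 2\le s\le r,$$
and their sources are killed by $I^{5r}$. With $b=5r^2$, it follows that
$$I^b\subset(f_1^n,\dots,f_r^n)\widetilde A\qquad\text{for every }n\geq 1.$$

Taking $n=b+1$ gives $I\cdot I^b=I^b$. The ideal $I^b$ is finitely generated and nonzero, and $\widetilde A$ is a domain. So Nakayama's lemma gives $I=\widetilde A$.

Since $\widetilde A$ is integral over $A$, the $f_j$ generate the unit ideal of $A$. As each $X_{f_j}$ is affine, $X$ is affine. The last assertion of Theorem D follows from (F1) and (F2). ∎

## 7. Homogeneous spaces

We first recall the construction of the observable hull, which goes back to [BHM].

**Lemma 7.1.** *Let $H\subset G$ be smooth connected affine groups. There is a smooth connected closed subgroup $H_1$, with $H\subset H_1\subset G$, such that $G/H_1$ is quasi-affine and $\mathcal O(H_1/H)=k$.*

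*Proof.* Among the smooth connected closed subgroups $H_1\supset H$ with $G/H_1$ quasi-affine, choose one of minimal dimension. Suppose that $f\in\mathcal O(H_1/H)$ is nonconstant. Under right translation, $f$ lies in a finite-dimensional subrepresentation $V\subset\mathcal O(H_1)$. Let $H_2$ be the reduced identity component of its stabilizer. Then $H\subset H_2\subsetneq H_1$.

The orbit map $H_1/H_2\to V$ is quasi-finite, so $H_1/H_2$ is quasi-affine. The morphism $G/H_2\to G/H_1$ is étale locally a product with $H_1/H_2$, so it is quasi-affine by descent [EGA IV, 2.7.1]. Thus $G/H_2$ is quasi-affine, contradicting minimality. ∎

**Lemma 7.2.** *Let $H\subsetneq G$ be smooth connected affine groups, and suppose that $F=G/H$ satisfies $\mathcal O(F)=k$. For $\ell\ne p$, no connected pro-cover $\widehat F$ of $F$ is $\ell$-acyclic.*

*Proof.* We first show that $H$ lies in a proper parabolic subgroup. Let $R$ be the radical of $G$. Homogeneous spaces of connected solvable affine groups are affine [Ro], and $F$ is not affine. Hence $RH\ne G$.

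The image $H'$ of $H$ in the semisimple group $G'=G/R$ is therefore a proper subgroup, and $\mathcal O(G'/H')=k$. The quotient of $G'$ by a reductive subgroup is affine [Ri], so the unipotent radical of $H'$ is nontrivial. By Borel–Tits [BT], the normalizer of a nontrivial smooth connected unipotent subgroup of $G'$ lies in a proper parabolic subgroup.

We thus obtain an equivariant morphism $F\to G/P$ to a flag variety of dimension $d>0$. This flag variety is smooth, projective and rational, hence simply connected [SGA1, XI.1.2].

Let $F'\to F$ be a cover, and let $h:F'\to G/P$ be the composite. Apply Corollary 3.2 to the pullback of $F'$ along the action $G\times F\to F$. It gives $g^*F'\cong F'$ for every $g\in G(k)$. So each $g$ lifts to an automorphism of $F'$, and therefore
$$g^*R^jh_*\mathbf F_\ell\cong R^jh_*\mathbf F_\ell.$$
The sheaf $R^jh_*\mathbf F_\ell$ is constructible [SGA4½, Finitude, 1.1], so it is locally constant on a dense open subset. By transitivity it is locally constant everywhere. Hence it is constant.

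Passing to the limit over the finite levels of $\widehat F$, the Leray spectral sequence takes the form
$$H^i(G/P,\mathbf F_\ell)\otimes V^j\ \Longrightarrow\ H^{i+j}(\widehat F,\mathbf F_\ell),$$
where $V^0\neq0$ and $V^j=0$ for $j>2\dim F$. Since $H^{2d}(G/P,\mathbf F_\ell)\ne0$, the lemma follows from (F4). ∎

### Proof of Theorem B

Put $S=G_{\rm ant}$ and $L=G_{\rm aff}$. Since $S$ is central, $H$ is normal in $SH$. The quotient $SH/H\cong S/(S\cap H)$ is an anti-affine group, and so a semi-abelian variety.

We use Chevalley's theorem: for a finite surjective morphism of varieties, the source is affine if and only if the target is.

**(b) is equivalent to (c).** Since $G=LS$, we have $G/SH\cong L/(L\cap SH)$. So
$$Y:=L/(L\cap H)\longrightarrow G/SH$$
is a torsor under $Q=(L\cap SH)/(L\cap H)$. This is an affine subgroup scheme of the semi-abelian variety $SH/H$. Hence $T=Q^0_{\rm red}$ is a torus and $Q/T$ is finite.

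If $G/SH$ is affine, then so is $Y$, because $Q$ is affine. Conversely, if $Y$ is affine, then so is its quotient $Y/T$ by the free action of a torus. The map $Y/T\to G/SH$ is finite and surjective, so $G/SH$ is affine.

**(a) is equivalent to (c).** The map $G/H\to G/SH$ is a torsor under the anti-affine group $SH/H$. By Proposition 5.2, $G/H$ is aspherical if and only if $G/SH$ is. We may therefore replace $(G,H)$ by $(G/S,SH/S)$. It remains to prove that, for affine $G$, the variety $X=G/H$ is aspherical if and only if it is affine.

One direction is (F2). For the other, suppose that $X$ is aspherical. The map
$$G/H^0_{\rm red}\to G/H_{\rm red}\to G/H$$
is a cover followed by a finite universal homeomorphism. It affects neither asphericity nor affineness. So we may assume that $H$ is smooth and connected.

Choose $H_1$ as in Lemma 7.1, and fix $\ell\ne p$. Since $H_1$ is smooth, $X\to G/H_1$ is étale locally a product with $F=H_1/H$, and $\mathcal O(F)=k$. Thus Proposition 4.1 applies. As $\widetilde X$ is $\ell$-acyclic, (F4) shows that the connected pro-cover $\widehat F$ is $\ell$-acyclic. Lemma 7.2, applied to $H\subset H_1$, forces $H_1=H$.

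So $X$ is smooth, quasi-affine and aspherical. By Theorem D it is affine. ∎
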